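# A short proof of path-connectedness for $\mathbb Z^d$ actions in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eynard-Bontemps and Navas proved that any two $C^2$ actions of $\mathbb Z^d$ on the interval or the circle are joined by a path of $C^{1+\mathrm{ac}}$ actions, and later extended this to all $C^{1+\mathrm{ac}}$ actions. We give a short proof of the extended theorem. For every action with a finite orbit, one formula gives the whole path: take powers of a damped invariant density, and conjugate by their primitives. A second short argument shows that the space of $C^2$ actions on the interval is path-connected in the $C^2$ topology. This space was previously known to be connected.

## 1. Results and earlier work

Let $M$ be $[0,1]$ or $\mathbb R/\mathbb Z$. An *action* is a $d$-tuple $(f_1,\dots,f_d)$ of commuting orientation-preserving diffeomorphisms of $M$, called its generators. They generate a group $G$. We write
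$$\ell_g=\log Dg,\qquad g^*\rho=(\rho\circ g)\,Dg .$$

Let $AC$ be the Banach space of absolutely continuous functions on $M$, with norm $\|a\|_\infty+\operatorname{var}a$, where $\operatorname{var}a=\|Da\|_{L^1}$. A $C^1$ diffeomorphism $g$ is of class $C^{1+\mathrm{ac}}$ if $\ell_g\in AC$. Convergence $g_n\to g$ in this class means uniform convergence together with $\operatorname{var}(\ell_{g_n}-\ell_g)\to0$. This implies $C^1$ convergence, because $\ell_{g_n}-\ell_g$ vanishes somewhere.

**Theorem 1.** *The space of $C^{1+\mathrm{ac}}$ actions of $\mathbb Z^d$ on $M$ is path-connected.*

**Theorem 2.** *The space of $C^2$ actions of $\mathbb Z^d$ on $[0,1]$ is path-connected in the $C^2$ topology.*

### What was known

Navas proved path-connectedness in class $C^1$ [Na14], and treated $C^{1+\mathrm{ac}}$ circle actions with an irrational rotation number [Na23]. Bonatti and Eynard-Bontemps proved connectedness for $C^\infty$ actions on the interval [BE]. Eynard-Bontemps and Navas [EN21] then proved:

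- **(A)** Any two $C^2$ actions on $M$ are joined by a path of $C^{1+\mathrm{ac}}$ actions.
- **(B)** The space of $C^2$ actions on $[0,1]$ is connected.

The simplest earlier proofs I know are in their later paper [EN25]. It improves (A) to Theorem 1, reproves (B), and lists the statement of Theorem 2 as open. I know of no later solution.

### What is new

The main contribution is the proof of Theorem 1, and hence of (A).

The proof in [EN25] extends Szekeres' vector fields to low regularity and cuts the interval into pieces on which the action is cyclic or embeds in a $C^1$ flow. It deforms the two kinds of pieces by different methods, using asymptotic variation, a regularization lemma and an interpolation lemma. It then glues the deformations and adapts them to the circle.

Here formula (3) treats all actions with a finite orbit at once. It does not distinguish cyclic from non-cyclic pieces, or hyperbolic from parabolic fixed points. We need no Mather invariant, asymptotic variation, linearization theorem or regularization of flows. Nor do we need any regularity of a vector field at a fixed point.

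The idea is as follows. If $g^*\rho=\rho$, then $g^*(\rho^t)=(Dg)^{1-t}\rho^t$. So measuring length with $\rho^t dx$ multiplies $\log Dg$ by $1-t$. Such a measure is automorphic in the sense of [DY], but its mass may be infinite. We make the mass finite with a slowly varying weight, a device reminiscent of Patterson's [Pa]. Non-smooth conjugacies were already used near hyperbolic fixed points in [Na14, EN21].

For irrational rotation numbers we give a shortened form of the argument of [Na23].

Theorem 2 strengthens (B). It is proved in §4, which is not needed for Theorem 1.

Besides standard analysis and basic properties of the rotation number, we quote only **Denjoy's theorem** [KH, §12.1]: a $C^1$ circle diffeomorphism with irrational rotation number and derivative of bounded variation is topologically conjugate to a rotation.

## 2. Three lemmas

If $g$ and $k$ commute, the chain rule gives
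$$\ell_g+\ell_k\circ g-\ell_k=\ell_g\circ k. \tag{1}$$
We also use that composing with a homeomorphism on the right preserves total variation.

**Lemma 1 (change of measure).** *Let $(\rho_t)_{0\le t<1}$ be an $L^1$-continuous path of positive functions on $M$, with $\rho_0=1$. Suppose that for each generator $g$,*
$$g^*\rho_t=e^{a_{g,t}}\rho_t\quad\text{a.e.},$$
*where $t\mapsto a_{g,t}$ is a continuous path in $AC$ and $\operatorname{var}a_{g,t}\to0$ as $t\to1$. Then a path of $C^{1+\mathrm{ac}}$ actions joins the action to an action by rotations, or to the trivial action if $M=[0,1]$.*

*Proof.* Normalize so that $\int\rho_t=1$, and put $h_t(x)=\int_0^x\rho_t$. This is an absolutely continuous homeomorphism of $M$. Its inverse is absolutely continuous because $\rho_t>0$.

Let $g_t=h_tgh_t^{-1}$ and write $a_t=a_{g,t}$. For every arc $A$,
$$|g_t(h_tA)|=\int_{gA}\rho_t=\int_Ae^{a_t}\rho_t=\int_{h_tA}e^{a_t\circ h_t^{-1}} .$$
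Hence $g_t$ is a $C^1$ diffeomorphism, and $\ell_{g_t}=a_t\circ h_t^{-1}\in AC$.

The maps $h_t$, $h_t^{-1}$ and $g_t$ depend continuously on $t$ in the uniform topology. Moreover, for fixed $b\in AC$, the path $t\mapsto b\circ h_t$ is continuous in $AC$. For $b\in C^1$ this follows from $D(b\circ h_t)=(Db\circ h_t)\rho_t$. The general case follows because $C^1$ is dense in $AC$ and composition with $h_t$ is an isometry. Taking $b=\ell_{g_s}$, we get
$$\operatorname{var}(\ell_{g_t}-\ell_{g_s})=\operatorname{var}(a_t-b\circ h_t)\ \xrightarrow[t\to s]{}\ \operatorname{var}(a_s-b\circ h_s)=0 .$$
So $t\mapsto g_t$ is continuous in class $C^{1+\mathrm{ac}}$ on $[0,1)$.

As $t\to1$ we have $\operatorname{var}\ell_{g_t}\to0$, so $Dg_t\to1$ uniformly. On the interval this gives $g_t\to\mathrm{id}$. On the circle, $g_t$ has the same rotation number $\alpha$ as $g$, so it agrees somewhere with the rotation $R_\alpha$. Thus $g_t\to R_\alpha$. ∎

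The next two lemmas go back to Szekeres [Sz] and Kopell [Ko]; see [EN21] for low regularity. We need no information on $P$ at the endpoints, which allows a short direct proof.

**Lemma 2.** *Let $f$ be a $C^{1+\mathrm{ac}}$ diffeomorphism of $[a,b]$ with no fixed point in $I=(a,b)$. There is a $C^1$ diffeomorphism $P:I\to\mathbb R$, possibly decreasing, such that $P\circ g-P$ is constant for every increasing $C^1$ diffeomorphism $g$ of $[a,b]$ that commutes with $f$.*

*Proof.* Replacing $f$ by $f^{-1}$ if necessary, assume $f(x)<x$ on $I$. Fix $x_0\in I$. For $B=[f^Nx_0,f^{-N}x_0]$ we have $\sum_{j\ge0}\operatorname{var}(\ell_f;f^jB)\le2N\operatorname{var}\ell_f$. Hence
$$u(x)=\sum_{j\ge0}\big(\ell_f(f^jx)-\ell_f(f^jx_0)\big)=\lim_{n\to\infty}\big(\ell_{f^n}(x)-\ell_{f^n}(x_0)\big)$$
converges locally uniformly on $I$. Taking $k=f^n$ in (1) and letting $n\to\infty$ gives
$$\ell_g+u\circ g-u=\ell_g(a).$$

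Let $Q$ be a primitive of $e^u$. The last identity says that $Q\circ g=A_g\circ Q$ for an increasing affine map $A_g$ of $\mathbb R$. Each $A_g$ commutes with $A_f$. The map $A_f$ preserves the open interval $Q(I)$ and has no fixed point in it.

If $A_f$ is a translation, then $Q(I)=\mathbb R$ and every $A_g$ is a translation. Take $P=Q$. Otherwise $A_f$ has a unique fixed point $c$. Then $Q(I)$ is a half-line ending at $c$, and every $A_g$ fixes $c$. Take $P=\log|Q-c|$. ∎

For a $C^{1+\mathrm{ac}}$ action, let $H$ be the set of elements of $G$ that have a fixed point, and let $K$ be the set of their common fixed points. We call the components of $M\setminus K$ *gaps*. On the interval, $H=G$.

**Lemma 3.** *The set $K$ is nonempty, so $H$ is a subgroup. For each gap $I$ there are a $C^1$ diffeomorphism $P_I:I\to\mathbb R$ and a nonzero homomorphism $\tau_I:H\to\mathbb R$ such that*
$$P_I\circ g=P_I+\tau_I(g)\qquad(g\in H).$$

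*Proof.* If $K=M$ there is nothing to prove. Let $x\notin K$. Choose $f\in H$ moving $x$, and let $I$ be the component of $M\setminus\operatorname{Fix}f$ containing $x$. If such a component is the circle minus a point, we cut the circle at that point to apply Lemma 2.

Suppose some $g\in H$ moves an endpoint $p$ of $I$. Let $I'$ be the component of $M\setminus\operatorname{Fix}g$ containing $p$. Since $f$ commutes with $g$ and fixes $p$, it preserves $I'$. By Lemma 2 applied to $g$, the map $f|_{I'}$ is conjugate to a translation. It fixes $p$, so it is the identity. This is impossible because $I'$ meets $I$.

So the endpoints of $I$ lie in $K$, and $I$ is the gap containing $x$. Now apply Lemma 2 to $f$ on $I$. ∎

## 3. Proof of Theorem 1

The actions by rotations form a torus, which is path-connected. So it suffices to construct densities $\rho_t$ as in Lemma 1.

### Case 1: every generator has a periodic point

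This includes all actions on the interval. We first construct measurable functions $\rho>0$ and $w\ge0$ on $M$ such that, for all $g\in G$ and $\varepsilon>0$,
$$g^*\rho=\rho\ \text{ a.e.},\qquad w\circ g-w\in AC,\qquad \rho\, e^{-\varepsilon w}\in L^1. \tag{2}$$

The subgroup $H$ has finite index in $G$, and we begin with $g\in H$. Number the gaps $I_1,I_2,\dots$, and take $P_n,\tau_n$ from Lemma 3. Since $H$ is finitely generated, we can multiply the $P_n$ by small constants so that $\sum_n|\tau_n(g)|<\infty$ for every $g\in H$.

Let $W(s)=(1+s^2)^{1/4}$. Then $W'\to0$ at $\pm\infty$, and both $W''$ and $e^{-\varepsilon W}$ are integrable. Define
$$(\rho,w)=\big(2^{-n}|DP_n|,\ W\circ P_n\big)\ \text{ on }I_n,\qquad(\rho,w)=(1,0)\ \text{ on }K .$$
We check the three conditions in (2) for $g\in H$.

- We have $g^*\rho=\rho$ on the gaps by Lemma 3. It also holds at the non-isolated points of $K$, where $Dg=1$. Only countably many points remain.
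- On $I_n$, the function $w\circ g-w$ equals $\big(W(\cdot+\tau_n(g))-W\big)\circ P_n$. This is $C^1$, tends to $0$ at both ends of $I_n$, and has variation at most $|\tau_n(g)|\,\|W''\|_{L^1}$. So its extension by zero belongs to $AC$. The sum of these extensions converges in $AC$ and equals $w\circ g-w$.
- By a change of variables, $\int_M\rho e^{-\varepsilon w}\le1+\int_{\mathbb R}e^{-\varepsilon W}<\infty$.

If $H\ne G$, let $R$ be a set of coset representatives, and replace $\rho$ and $w$ by
$$\tilde\rho=\sum_{r\in R}r^*\rho,\qquad \tilde w=\sum_{r\in R}w\circ r .$$
For $g\in G$ write $rg=k_rr'$, where $k_r\in H$ and $r\mapsto r'$ is a permutation of $R$. Then
$$g^*\tilde\rho=\tilde\rho,\qquad\tilde w\circ g-\tilde w=\sum_r(w\circ k_r-w)\circ r',\qquad\tilde\rho e^{-\varepsilon\tilde w}\le\sum_rr^*(\rho e^{-\varepsilon w}).$$
So (2) holds for all of $G$.

Now put
$$\boxed{\ \rho_t=\big(\rho\,e^{-(1-t)w}\big)^{t}\ }\qquad(0\le t<1). \tag{3}$$
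Then $\rho_0=1$. For $t\le1-\varepsilon$ we have $\rho_t\le1+\rho e^{-\varepsilon w}$, so the path is $L^1$-continuous by dominated convergence. Since $\rho\circ g=\rho/Dg$ a.e., we get $g^*\rho_t=e^{a_{g,t}}\rho_t$ with
$$a_{g,t}=(1-t)\big(\ell_g-t\,(w\circ g-w)\big).$$
This is a continuous path in $AC$ that tends to $0$ as $t\to1$. Lemma 1 applies.

### Case 2: some generator $f$ has irrational rotation number $\alpha$

We use the theorem of Katok and Herman that $f$ is ergodic for Lebesgue measure (see [KH]). For completeness, here is the proof.

Let $E$ be an invariant set of positive measure, and let $x$ be a density point of $E$. By Denjoy's theorem, $\pi f=R_\alpha\pi$ for a homeomorphism $\pi$. Take coprime $p,q$ with $q$ large and $|\alpha-p/q|<q^{-2}$. Let $A$ be the preimage under $\pi$ of the arc of radius $2/q$ about $\pi(x)$.

For $0\le j<q$ we have $|j\alpha-jp/q|<1/q$. So the arcs $f^jA$, $0\le j<q$, cover each point at least once and at most six times. Hence $\operatorname{var}(\ell_{f^j};A)\le v:=6\operatorname{var}\ell_f$ for these $j$, and
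$$|M\setminus E|\le\sum_{j<q}|f^j(A\setminus E)|\le e^v\,\frac{|A\setminus E|}{|A|}\sum_{j<q}|f^jA|\le6e^v\,\frac{|A\setminus E|}{|A|}.$$
The right side tends to $0$ as $q\to\infty$, which proves ergodicity.

Now let $u_n=\frac1n\sum_{j=0}^{n-1}\ell_{f^j}$, so that $u_1=0$. For a generator $g$, identity (1) gives
$$\ell_g+u_n\circ g-u_n=\frac1n\sum_{j=0}^{n-1}\ell_g\circ f^j .$$
The variation of this function is $\|S_n(D\ell_g)\|_{L^1}$, where $S_n=\frac1n\sum_{j=0}^{n-1}(f^*)^j$. We claim that it tends to $0$.

The operators $S_n$ have norm at most $1$ on $L^1$. By telescoping, they tend to $0$ at each element of $V=\{f^*\omega-\omega:\omega\in L^1\}$, and hence at each element of $\overline V$. A function in $L^\infty$ that annihilates $V$ is $f$-invariant, hence constant. It therefore annihilates $D\ell_g$, which has integral zero. By Hahn–Banach, $D\ell_g\in\overline V$, and the claim follows.

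Extend $n\mapsto u_n$ to real $n\ge1$ by affine interpolation, and put $\rho_t=e^{u_n}$ with $n=1/(1-t)$. Then $a_{g,t}=\ell_g+u_n\circ g-u_n$ interpolates affinely between the functions above, so Lemma 1 applies. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The decomposition below follows [BE, EN21], and the flow in Step 2 is classical [Sz, Ko, Yo]. Averaging, and interpolating along a $C^1$ conjugacy, are the tools of [EN25]. What we add is a bound that is uniform over all pieces. For a cyclic piece, it comes from averaging over the fractional iterates of one generator.

Fix a $C^2$ action on $[0,1]$. The letter $C$ denotes various constants that depend only on $\max_i\|\ell_{f_i}\|_{C^1[0,1]}$.

Call $p\in K$ *flat* if $\ell_g(p)=D\ell_g(p)=0$ for all $g\in G$. The flat points form a closed set $Z$. By Taylor's formula, $Z$ contains every non-isolated point of $K$.

Let $J$ be the closure of a component of $[0,1]\setminus Z$. Let $\mathcal E$ be the Banach space of $C^1$ functions on $J$ that vanish, together with their derivative, on $Z\cap J$. Put $\varepsilon_J=\max_i\|\ell_{f_i}\|_{C^1(J)}$.

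For $a\in\mathcal E$ and $h\in\mathrm{Diff}^1_+(J)$, the function $a\circ h$ lies in $\mathcal E$ and depends continuously on $(a,h)$. If $|\ell_h|\le C$, its norm is at most $C\|a\|$. We use these facts throughout.

**Proposition.** *The action on $J$ is joined to the trivial action by a path of actions $(f^J_{i,t})_i$ such that each $t\mapsto\ell_{f^J_{i,t}}$ is a continuous path in $\mathcal E$ of norm at most $C\varepsilon_J$.*

*The proposition implies Theorem 2.* Extend $f^J_{i,t}-\mathrm{id}$ by zero outside $J$. The endpoints of $J$ in $(0,1)$ belong to $Z$, so this gives a continuous path in $C^2[0,1]$, of norm at most $C\varepsilon_J$.

If there are infinitely many $J$, their lengths tend to $0$ and each has a flat endpoint. Uniform continuity then gives $\varepsilon_J\to0$. Since the $J$ have disjoint interiors, the series
$$f_{i,t}=\mathrm{id}+\sum_J\,(f^J_{i,t}-\mathrm{id})$$
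converges in $C^2$, uniformly in $t$. These maps are commuting diffeomorphisms, equal to $f_i$ at $t=0$ and to the identity at $t=1$. ∎

*Proof of the proposition.*

**Step 1: one translation homomorphism on $J$.** For a non-flat $p\in K\cap J$, define a nonzero homomorphism $\chi_p:G\to\mathbb R$ as follows. Set $\chi_p(g)=\ell_g(p)$, unless this vanishes for all $g$. In that case set $\chi_p(g)=D^2g(p)$.

Let $I$ be a gap with endpoint $p$. By Taylor's formula, all $g$ with $\chi_p(g)>0$ move the points of $I$ near $p$ in the same direction. So $\tau_I$ has constant sign on $\{\chi_p>0\}$. Two independent linear forms take all four combinations of signs on $\mathbb Z^d$, so $\tau_I$ is proportional to $\chi_p$.

The set $K$ has no accumulation point in the interior of $J$. Any two gaps in $J$ are therefore linked by a finite chain of adjacent gaps, and all the $\tau_I$ with $I\subset J$ are proportional. Multiply the $P_I$ by nonzero constants so that these $\tau_I$ all equal one homomorphism $\tau$. Normalize so that $|\tau(f_i)|\le1$ for all $i$ and $\tau(f)=1$ for some generator $f$. Then
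$$\ell_g(p)=\tau(g)\,\ell_f(p)\qquad(g\in G,\ p\in K\cap J), \tag{4}$$
because $g\mapsto\ell_g(p)$ is either zero or $\chi_p$.

Let $T$ be the closure of $\tau(G)$. It is $\mathbb R$, or $\frac1m\mathbb Z$ for an integer $m\ge1$. For $s\in T$, define $\phi^s=P_I^{-1}\circ(P_I+s)$ on each gap $I\subset J$, and $\phi^s=\mathrm{id}$ on $K\cap J$. These homeomorphisms form an action of $T$, and $g=\phi^{\tau(g)}$ on $J$.

**Step 2: a uniform $C^1$ bound.** Let $g\in G$ satisfy $|\tau(g)|\le1$. Let $x$ lie in a gap of $J$, and let $p$ be the nearest endpoint of that gap. Choose $F=f^{\pm1}$ so that $F^nx\to p$. By (1),
$$\ell_g(x)-\ell_g(F^nx)=\sum_{j=0}^{n-1}\big(\ell_F(F^jx)-\ell_F(F^jgx)\big).$$
The intervals with endpoints $F^jx$ and $F^jgx$ have disjoint interiors and lie between $p$ and $F^{-1}x$. Letting $n\to\infty$ gives
$$|\ell_g(x)-\ell_g(p)|\le\|D\ell_F\|_\infty\,|F^{-1}x-p|\le C|x-p| .$$
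Together with (4), this yields
$$|\ell_{\phi^s}(x)-s\,\ell_f(x)|\le C\operatorname{dist}(x,K)\qquad(x\in J\setminus K) \tag{5}$$
for $s\in\tau(G)\cap[-1,1]$. By continuity in $s$, (5) holds for all $s\in T\cap[-1,1]$.

So $(s,x)\mapsto\ell_{\phi^s}(x)$ extends continuously to $(T\cap[-1,1])\times J$, with value $s\,\ell_f(x)$ for $x\in K$. Apply the mean value theorem, first at the points of $K$ inside $J$, which are isolated, and then at the endpoints of $J$. It shows that $\phi^s$ is a $C^1$ diffeomorphism of $J$. Thus $s\mapsto\phi^s$ is a continuous homomorphism $T\to\mathrm{Diff}^1_+(J)$, and $|\ell_{\phi^s}|\le C$ for $|s|\le1$.

**Step 3: averaging.** Let $\nu$ be the uniform probability measure on $T\cap[0,1)$, and put $u=\int\ell_{\phi^s}\,d\nu(s)$. For $0\le t\le1$, let $h_t\in\mathrm{Diff}^1_+(J)$ have derivative proportional to $e^{tu}$. Since $u$ is continuous and $|u|\le C$, this path is $C^1$-continuous and $|\ell_{h_t}|\le C$.

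For a generator $g$, put $g_t=h_tgh_t^{-1}$. By (1),
$$\ell_{g_t}\circ h_t=\ell_g+t\,(u\circ g-u)=(1-t)\,\ell_g+t\int\ell_g\circ\phi^s\,d\nu(s).$$
Hence $t\mapsto\ell_{g_t}$ is a continuous path in $\mathcal E$ of norm at most $C\varepsilon_J$.

This path ends at the action $g\mapsto\psi^{\tau(g)}$, where $\psi^r=h_1\phi^rh_1^{-1}$. For $r\in T$, the chain rule gives
$$\ell_{\psi^r}\circ h_1=\int\big(\ell_{\phi^{s+r}}-\ell_{\phi^s}\big)\,d\nu(s). \tag{6}$$

**Step 4: contraction.** If $T=\mathbb R$, the right side of (6) equals
$$\int_0^r\big(\ell_{\phi^{s+1}}-\ell_{\phi^s}\big)\,ds=\int_0^r\ell_f\circ\phi^s\,ds .$$
So $r\mapsto\ell_{\psi^r}$ is continuous in $\mathcal E$, with norm at most $C\varepsilon_J$ for $|r|\le1$. The actions $g\mapsto\psi^{(1-t)\tau(g)}$ complete the path.

If $T=\frac1m\mathbb Z$, let $k=\psi^{1/m}$. Then (6) telescopes to
$$\ell_k\circ h_1=\tfrac1m\,\ell_f .$$
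Put $k_t=(1-t)k+t\,\mathrm{id}$. Pointwise, $|\ell_{k_t}|\le|\ell_k|$ and $|D\ell_{k_t}|\le|D\ell_k|$. So $t\mapsto\ell_{k_t}$ is a continuous path in $\mathcal E$ of norm at most $C\varepsilon_J/m$. In particular, $|\ell_{k_t^j}|\le C$ for $|j|\le m$.

For $|n|\le m$, the function $\ell_{k_t^n}$ is, up to sign, a sum of $|n|$ terms $\ell_{k_t}\circ k_t^j$ with $|j|\le m$. It is therefore continuous in $t$ as an element of $\mathcal E$, with norm at most $C\varepsilon_J$. Since $|m\tau(f_i)|\le m$, the actions $g\mapsto k_t^{\,m\tau(g)}$ complete the path. ∎
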